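\documentclass{amsart}
\usepackage{amssymb,mathtools}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\p{\mathfrak{p}}
\def\DP{\mathrm{DP}}
\def\CD{\mathrm{CD}}
\def\Var{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Global parameter independence for continuous variables]{Global parameter independence for DAG models with continuous variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayesian scores that treat Markov equivalent DAGs alike come from priors under which a marginal distribution is independent of the complementary conditional distribution, whichever variable is put first. Such priors have been studied for multinomial and Gaussian models. We study them without a parametric model. For a random positive continuous density on a product of two compact spaces, one of them connected, independence in both directions holds if and only if the two marginals and the copula density are mutually independent. So, whenever variation in the distribution of a cause reaches its effect, independence in the causal direction forces dependence in the opposite one. The same principle identifies a DAG on any number of variables. On Euclidean spaces, no prior on positive densities with full $L^1$ support has independence in both directions.

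We also find the nonparametric priors that do have the property when densities are not required. They form a conjugate family, in which two Dirichlet processes are coupled through an arbitrary random odds ratio. This characterizes the Dirichlet process by global independence alone. The proofs use posterior moments, and the prior itself is not assumed to have a density.
\end{abstract}

\maketitle

\section{Introduction}
Bayesian selection among directed acyclic graphs (DAGs) usually rests on two requirements. The first is \emph{global parameter independence}: the conditional distributions attached to different vertices are independent a priori. The second is \emph{score equivalence}: Markov equivalent DAGs receive the same marginal likelihood. By the uniqueness in de Finetti's theorem, score equivalent priors for $X\to Y$ and $Y\to X$ induce the same law on the joint distribution $P$. The two requirements together therefore say that
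\begin{equation}\label{two}
P_X\perp P_{Y|X}\qquad\text{and}\qquad P_Y\perp P_{X|Y}.
\end{equation}
This is the strong hyper Markov property of Dawid and Lauritzen (1993) for a single edge.

For contingency tables, Geiger and Heckerman (1997) showed that \eqref{two}, together with local independence and a positive prior density, characterizes the Dirichlet distribution. Bobecka and Weso\l owski (2009) removed the density assumption by using moments. Massam and Weso\l owski (2016) extended that approach to families of moral DAGs and obtained the $\mathcal P$-Dirichlet laws. Global independence alone was considered for tables by Rusakov and Geiger (2001), and Byrne and Dawid (2014) showed that the law of the odds ratios can be changed freely. For Gaussian models in three or more variables, global independence characterizes the normal-Wishart law (Geiger and Heckerman, 2002). That paper sets up the construction of scores for general families of distributions, and its authors remark that they know of no family, beyond the multinomial and the Gaussian, to which it applies.

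The same question arises in causal inference, where one hopes that \eqref{two} fails. The principle of independent mechanisms postulates the first half of \eqref{two} when $X$ causes $Y$, and the direction is read off from the failure of the second half (Janzing and Sch\"olkopf, 2010). Daniu\v{s}is et al.\ (2010) proved an asymmetry of this kind for deterministic relations. Guo et al.\ (2023) identify the DAG from exchangeable data under a faithfulness assumption, which excludes \eqref{two} by hypothesis. Dhir, Power and van der Wilk (2024) call \eqref{two} separable-compatibility and show that its failure lets marginal likelihoods separate the two directions. In both areas one needs to know which priors satisfy \eqref{two} when the variables are continuous and no parametric model is given.

Our first contribution answers this for positive continuous densities on compact spaces, one of which is connected. Theorem \ref{main1} states that \eqref{two} holds if and only if $p_X$, $p_Y$ and $p/(p_Xp_Y)$ are mutually independent. Nothing else is assumed about the prior. In these solutions all possible distributions of $X$ are mapped by $P_{Y|X}$ to one and the same distribution of $Y$. Outside this degenerate situation no prior is score equivalent, and the causal asymmetry holds without any faithfulness assumption. Theorem \ref{dag} extends the result to arbitrary DAGs. Theorem \ref{main3} removes compactness and continuity for priors with full $L^1$ support.

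Our second contribution is a nonparametric form of the Geiger--Heckerman characterization. We construct a conjugate family of priors satisfying \eqref{two}, which we call coupled Dirichlet processes. Theorem \ref{main2} shows that, under conditions of support and non-degeneracy, there are no others. They differ from the hyper Dirichlet processes of Heinz (2009), which are Dirichlet processes on the product space. Here only the marginals are Dirichlet processes, and the conditional distributions vary continuously.

Section \ref{prelim} fixes the notation and Section \ref{def} defines the new priors. Section \ref{moments} contains the main tool: property \eqref{two} forces certain posterior means to be exactly linear in the data. Section \ref{prior} establishes conjugacy, and Section \ref{char} gives the characterizations. The longer proofs are in the Appendix.

\section{Preliminaries}\label{prelim}
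\subsection{Regular distributions and global independence}
Unless stated otherwise, $\X$ and $\Y$ are compact metric spaces with at least two points. The space $C(\X)$ has the uniform norm, and the compact space $M(\X)$ of probability measures has the weak topology. We write $\mu(f)=\int f\,d\mu$ and
$$\tau_h\mu=e^h\mu/\mu(e^h),\qquad h\in C(\X).$$
A measure is \emph{strictly positive} if it charges every non-empty open set. The word \emph{support} is reserved for laws of random objects.

A distribution $P$ on $\X\times\Y$ is \emph{regular} if its marginals $\mu$ and $\nu$ are strictly positive and $P=c\cdot(\mu\otimes\nu)$ with $c$ positive and continuous. We call $c$ the \emph{copula density}. A random regular distribution is a random triple $(c,\mu,\nu)$ of this kind. Its conditional distributions are $P(dy|x)=c(x,y)\nu(dy)$ and $P(dx|y)=c(x,y)\mu(dx)$.

Fix $x_0\in\X$ and $y_0\in\Y$, and put
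$$K(x,y)=\frac{c(x,y)c(x_0,y_0)}{c(x,y_0)c(x_0,y)},\qquad a=P(\cdot|y_0),\qquad b=P(\cdot|x_0).$$
The \emph{odds ratio} $K$ is positive and continuous, and $K(x_0,\cdot)=K(\cdot,y_0)=1$. With $k_b(x)=b(K(x,\cdot))$ and $k^a(y)=a(K(\cdot,y))$ we have
\begin{equation}\label{rep}
P=\frac{K\cdot(a\otimes b)}{(a\otimes b)(K)},\qquad \mu=\tau_{\log k_b}a,\qquad \nu=\tau_{\log k^a}b,
\end{equation}
and the two conditional distributions are the Markov kernels
$$U_b(x,dy)=\frac{K(x,y)\,b(dy)}{k_b(x)},\qquad V_a(y,dx)=\frac{K(x,y)\,a(dx)}{k^a(y)}.$$
Thus $P_{Y|X}$ carries the same information as $(K,b)$, and $P_{X|Y}$ the same as $(K,a)$.

\begin{definition}
A random regular distribution is \emph{two-way independent} if \eqref{two} holds, that is, if $\mu\perp(K,b)$ and $\nu\perp(K,a)$.
\end{definition}

\subsection{Fixed odds ratio and sampling}
Fix $K$ and let $R=\max K/\min K$. The density of $U_b(x,\cdot)$ with respect to $b$ lies in $[1/R,R]$. Let $\Omega_K$ be the set of distributions \eqref{rep} with arbitrary $a\in M(\X)$ and $b\in M(\Y)$. Each of $(a,b)$, $(\mu,b)$ and $(a,\nu)$ is a homeomorphism from $\Omega_K$ onto $M(\X)\times M(\Y)$.

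\begin{definition}
A \emph{$K$-prior} is a law $\Pi$ on $\Omega_K$ under which $\mu\perp b$, $\nu\perp a$, and $\mu,\nu$ are a.s.\ strictly positive.
\end{definition}

If $P$ is two-way independent then, for almost every $K$, its conditional law given $K$ is a $K$-prior, and this conditioning does not change the laws of $\mu$ and $\nu$. The support of a $K$-prior is a product set in the coordinates $(\mu,b)$ and also in the coordinates $(a,\nu)$. Define the closed linear spaces
$$Z=\{h\in C(\X):\mu(h)\text{ is a.s.\ constant}\},$$
$$Z'=\{g\in C(\Y):\nu(g)\text{ is a.s.\ constant}\}.$$
Since $\nu(g)=\mu(U_bg)$ and $\mu(h)=\nu(V_ah)$, every point of the support satisfies
\begin{equation}\label{ZZ}
U_bZ'\subset Z,\qquad V_aZ\subset Z'.
\end{equation}

Let the pairs $(X_i,Y_i)$ be i.i.d.\ from $P$, given $P$. Write $X_{1:n}=(X_1,\dots,X_n)$, and let $\Pi_n$ be the posterior law given $(X_{1:n},Y_{1:n})$.

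\begin{lemma}\label{post}
Let $\Pi$ be a $K$-prior. Almost surely every $\Pi_n$ is a $K$-prior, and $\Pi_n\to\delta_P$ weakly. The law of $\mu$ under $\Pi_n$ is its conditional law given $X_{1:n}$ alone, and similarly for $\nu$. The law of $(X_{1:n},Y_{1:n})$ is equivalent to the product of the laws of $X_{1:n}$ and $Y_{1:n}$.
\end{lemma}
\begin{proof}
The joint law of $(\mu,b,X_{1:n},Y_{1:n})$ is
\begin{equation}\label{joint}
\Pi(d\mu)\,\mu^{\otimes n}(dx)\cdot\Pi(db)\prod_{i=1}^n\frac{K(x_i,y_i)\,b(dy_i)}{k_b(x_i)}.
\end{equation}
Hence $\mu$ is independent of $(b,Y_{1:n})$ given $X_{1:n}$, and the same holds with the variables exchanged. The law of $Y_{1:n}$ given $X_{1:n}$ lies between $R^{-n}\E\, b^{\otimes n}$ and $R^n\E\, b^{\otimes n}$, which gives the equivalence. Finally, $\Pi_n\to\delta_P$ by martingale convergence, because $P$ is a function of the infinite sample.
\end{proof}

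\section{Coupled Dirichlet processes}\label{def}
Let $\DP_\alpha$ be the law of the Dirichlet process with finite parameter measure $\alpha$ (Ferguson, 1973). Its realizations are discrete. If $\alpha$ is strictly positive, so are its realizations, and $\DP_\alpha$ has full support.

\begin{definition}
Let $\alpha$ and $\beta$ be strictly positive measures on $\X$ and $\Y$ with the same total mass $\kappa\in(0,\infty)$. Let $Q$ be any law of an odds ratio. The \emph{coupled Dirichlet process} $\CD(\alpha,\beta,Q)$ is the law of $P$ in \eqref{rep} when $K\sim Q$ and, given $K$, the pair $(a,b)$ has law
\begin{equation}\label{cd}
\frac{1}{\mathcal Z(K;\alpha,\beta)}\,\big[(a\otimes b)(K)\big]^{-\kappa}\,\DP_\alpha(da)\,\DP_\beta(db).
\end{equation}
\end{definition}
The normalizing constant $\mathcal Z$ is finite and positive, since $K$ is bounded away from $0$ and $\infty$.

\begin{example}
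For a finite table, a Dirichlet law with parameters $\alpha_{ij}$ is of this form. The measures $\alpha$ and $\beta$ are the margins of $(\alpha_{ij})$. Other choices of $Q$ give reweighted Dirichlet laws of the kind considered by Byrne and Dawid (2014).
\end{example}

\begin{example}
For $\X=\Y=[0,1]$ and $x_0=y_0=0$ one may take $K(x,y)=e^{\theta xy}$, with any prior on $\theta$. One may also let $\log K$ be a continuous Gaussian field vanishing on the axes.
\end{example}

\section{Moments}\label{moments}
\subsection{Linear posterior means}
Let $\mu$ be any random element of $M(\X)$, with sample $X_1,X_2,\dots$, and let $\kappa\in\R$. For bounded measurable $F$ on $M(\X)$ put
$$I_F(h)=\E\big[F(\tau_h\mu)\,\mu(e^h)^{-\kappa}\big],\qquad h\in C(\X),$$
and define
$$\Gamma_\kappa=\{h: I_F(h)=I_1(h)\,\E F(\mu)\text{ for all }F\},\qquad A_\kappa=\{f:\R f\subset\Gamma_\kappa\}.$$
It is enough to test continuous $F$. The next lemma is a version of the relation between conjugacy and linear posterior means due to Diaconis and Ylvisaker (1979).

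\begin{lemma}\label{lin}
\emph{(i)} $\Gamma_\kappa$ is a closed additive group, and $A_\kappa$ is a closed linear space containing the constants. If $t\mapsto h_t$ is a $C^1$ curve in $\Gamma_\kappa$, then $h_t'$ and $h_t-h_0$ belong to $A_\kappa$.

\emph{(ii)} A function $f\in C(\X)$ belongs to $A_\kappa$ if and only if
\begin{equation}\label{polya}
(\kappa+m)\,\E[\mu(f)\,|\,X_{1:m}]=\kappa\,\E\mu(f)+\sum_{i=1}^mf(X_i)\qquad\text{for all }m\ge0.
\end{equation}
In that case $I_1(f)=e^{-\kappa\E\mu(f)}$.
\end{lemma}
\begin{proof}
(i) Put $F^h(\mu)=F(\tau_h\mu)\mu(e^h)^{-\kappa}$. Then $(F^h)^g=F^{h+g}$, so $I_F(h+g)=I_1(g)I_F(h)$ for $g\in\Gamma_\kappa$ and any $h$. Taking $h\in\Gamma_\kappa$, or $h=-g$, gives the group property. The group contains the constants and is closed by continuity. For $r\in\R$, its elements $\lfloor r/\epsilon\rfloor(h_{t+\epsilon}-h_t)$ tend to $rh_t'$ as $\epsilon\downarrow0$. Hence $h'_t\in A_\kappa$, and integration gives $h_t-h_0\in A_\kappa$.

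(ii) Let $\theta=\kappa\E\mu(f)$ and $DF(\mu)=\frac{d}{dt}F(\tau_{tf}\mu)|_{t=0}$. For a moment $F(\mu)=\mu^{\otimes m}(W)$, $W\in C(\X^m)$, we have
$$\E\,DF=\E\Big[W(X_{1:m})\Big(\sum_{i\le m}f(X_i)-m\mu(f)\Big)\Big].$$
So \eqref{polya} is equivalent to the validity, for all moments $F$, of
\begin{equation}\label{stein}
\E\,DF=\E\big[F(\mu)(\kappa\mu(f)-\theta)\big].
\end{equation}
If $f\in A_\kappa$, we get \eqref{stein} by differentiating $I_F(tf)=I_1(tf)\E F$ at $t=0$.

Conversely, assume \eqref{stein}. If $F$ is a moment of order $m$, then $F^{tf}$ is a moment multiplied by $\mu(e^{tf})^{-\kappa-m}$. Approximating this power in $C^1$ by polynomials shows that \eqref{stein} holds for $F^{tf}$. Since $\partial_tF^{tf}=DF^{tf}-\kappa\mu(f)F^{tf}$, we obtain $\frac d{dt}I_F(tf)=-\theta I_F(tf)$. Thus $I_F(tf)=e^{-t\theta}\E F$. Moments are dense in $C(M(\X))$, so $f\in A_\kappa$.
\end{proof}

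For $\kappa>0$, equation \eqref{polya} for all $f$ is the prediction rule of Blackwell and MacQueen (1973). Hence $A_\kappa=C(\X)$ if and only if $\mu\sim\DP_\alpha$ with $\alpha=\kappa\E\mu$. In that case the lemma says that
\begin{equation}\label{qi}
\tau_{-h}\mu\quad\text{has law}\quad e^{\alpha(h)}\mu(e^h)^{-\kappa}\,\DP_\alpha(d\mu).
\end{equation}
This is the known quasi-invariance of the Dirichlet process; see Handa (2001) and Tsilevich, Vershik and Yor (2001).

\subsection{Two-way independence forces linear posterior means}
For a $K$-prior, let $A_\kappa\subset C(\X)$ and $A'_\kappa\subset C(\Y)$ be the spaces attached to $\mu$ and $\nu$. Linearity passes from one marginal to the other.

\begin{lemma}\label{transfer}
Let $g\in A'_\kappa$, and let $b$ be in the support of its law under a $K$-prior. Then $h_t=\log U_be^{tg}$ and its derivative $h_t'$ belong to $A_\kappa$ for all $t\in\R$.
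\end{lemma}
\begin{proof}
Put $h_b=\log U_be^g$. Multiplying $P$ by $e^{g(y)}$ and normalizing sends $(a,\nu)$ to $(a,\tau_g\nu)$, and sends $(\mu,b)$ to $(\tau_{h_b}\mu,\tau_gb)$. Also $\nu(e^g)=\mu(e^{h_b})$. Since $a\perp\nu$ and $g\in A'_\kappa$, there is a constant $C$ such that, for all bounded measurable $F$ and $G$,
$$\E\big[F(\tau_{h_b}\mu)\,G(\tau_gb)\,\mu(e^{h_b})^{-\kappa}\big]=C\,\E[F(\mu)G(b)].$$
Since $\mu\perp b$, this reads $\E[G(\tau_gb)I_F(h_b)]=C\,\E F\,\E G$. Compare with the case $F=1$. As $G$ is arbitrary and $\tau_g$ is invertible, $I_F(h_b)=I_1(h_b)\E F$ for almost every $b$. For continuous $F$ this extends to the support, so $h_b\in\Gamma_\kappa$. Now replace $g$ by $tg$ and use Lemma \ref{lin}(i), noting that $h_0=0$.
\end{proof}

The main step is to show that these spaces cannot consist of constants only. Call $P\in\Omega_K$ \emph{active} if $U_bC(\Y)$ is not contained in the closure $\overline Z$ of $Z$ in $L^2(\mu)$.

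\begin{theorem}\label{key}
Let $\Pi$ be a $K$-prior. Assume that, almost surely, the law of $\mu$ has the same support under every $\Pi_n$ as under $\Pi$. Then, for almost every $P$ and sample, the following holds if $P$ is active. For all large $n$ there are $\kappa\in(0,\infty)$ and a function $g$ in the space $A'_\kappa$ of $\Pi_n$ such that $U_{b'}g$ is non-constant for some $b'$ in the support of the $\Pi_n$-law of $b$.
\end{theorem}

The proof is in Section \ref{pfkey}. It uses the canonical correlations of $P$ in the sense of Lancaster (1958). The nonlinear part of a posterior mean turns out to be an eigenfunction of a tensor power of the canonical correlation operator. On such functions the tensor power contracts too strongly, so the nonlinear part vanishes.

\section{The coupled Dirichlet process as a prior distribution}\label{prior}
\begin{theorem}\label{exist}
\emph{(i)} The law $\CD(\alpha,\beta,Q)$ is two-way independent, with $\mu\sim\DP_\alpha$ and $\nu\sim\DP_\beta$.

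\emph{(ii)} If $\alpha$ and $\beta$ have the same total mass, \eqref{cd} is the only $K$-prior with $\mu\sim\DP_\alpha$ and $\nu\sim\DP_\beta$. Under it, the law of $b$ is proportional to $e^{-\alpha(\log k_b)}\DP_\beta(db)$.

\emph{(iii)} The posterior of $\CD(\alpha,\beta,Q)$ is $\CD(\alpha_n,\beta_n,Q_n)$, where $\alpha_n=\alpha+\sum_{i\le n}\delta_{X_i}$, $\beta_n=\beta+\sum_{i\le n}\delta_{Y_i}$ and
\begin{equation}\label{Qn}
Q_n(dK)\propto\frac{\mathcal Z(K;\alpha_n,\beta_n)}{\mathcal Z(K;\alpha,\beta)}\prod_{i=1}^nK(X_i,Y_i)\;Q(dK).
\end{equation}
\end{theorem}
\begin{proof}
We have $(a\otimes b)(K)=a(k_b)$. Apply \eqref{qi} with $h=\log k_b$. It shows that $\mu\sim\DP_\alpha$ given $(K,b)$ if and only if the law of $a$ given $(K,b)$ is
$$e^{\alpha(\log k_b)}\,a(k_b)^{-\kappa}\,\DP_\alpha(da).$$
This holds under \eqref{cd}. By symmetry we obtain (i), and integrating out $a$ gives the law of $b$.

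For a $K$-prior as in (ii), divide the law of $(a,b)$ by $[(a\otimes b)(K)]^{-\kappa}$. The result is both of the form $\DP_\alpha\otimes\pi$ and of the form $\pi'\otimes\DP_\beta$. It is therefore a multiple of $\DP_\alpha\otimes\DP_\beta$.

For (iii), multiply \eqref{cd} by $[(a\otimes b)(K)]^{-n}\prod_iK(x_i,y_i)a(dx_i)b(dy_i)$ and use the conjugacy of $\DP_\alpha$ and $\DP_\beta$.
\end{proof}

The same computation shows that the total mass of the right-hand side of \eqref{Qn} is the Bayes factor for the edge against the model $K\equiv1$. It does not depend on the direction of the edge.

The construction extends to a tree. Give the vertices measures $\alpha_v$ of equal mass and the edges laws $Q_e$. Choose a root, and draw its marginal and the conditional distributions along the edges independently, as in the corresponding coupled processes. By (i), moving the root across an edge does not change the law. Global independence thus holds for every choice of root.

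\section{Characterizations by global independence}\label{char}
\subsection{Priors on densities}
Densities on compact spaces are taken with respect to a product of fixed strictly positive probability measures. A positive continuous density $p$ defines a regular distribution, with $c=p/(p_Xp_Y)$.

\begin{theorem}\label{main1}
Let $\X$ be connected, and let $p$ be a random positive continuous density on $\X\times\Y$. Then $p$ is two-way independent if and only if $\mu$, $\nu$ and $c$ are mutually independent. In that case, almost surely,
\begin{equation}\label{inert}
\int c(x,y)\,\mu'(dx)=1,\qquad\int c(x,y)\,\nu'(dy)=1
\end{equation}
identically, for all $\mu'$ and $\nu'$ in the supports of the laws of $\mu$ and $\nu$.
\end{theorem}

The proof is in Section \ref{pf1}. The space $\Y$ may be finite, as in classification problems.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main1}, assume that $P_X\perp P_{Y|X}$. Then $P_Y$ and $P_{X|Y}$ are dependent in each of the following cases.
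\begin{enumerate}
\item[(a)] $P_Y$ is not almost surely a function of $P_{Y|X}$.
\item[(b)] $P_X$ is not deterministic and, with positive probability, $P_{Y|X}$ maps distinct distributions of $X$ to distinct distributions of $Y$.
\item[(c)] The law of $P_X$ or of $P_Y$ has full support and, with positive probability, $P$ is not the product of its marginals.
\end{enumerate}
\end{corollary}
\begin{proof}
Otherwise \eqref{inert} holds. It gives $\mu'U_b=\nu$ for all $\mu'$ in the support, which excludes (a) and (b). In case (c), taking point masses in \eqref{inert} gives $c\equiv1$.
\end{proof}

Under a support condition we need neither compactness nor continuity. In the next statement, conditional densities are regarded as classes of almost everywhere equal functions.

\begin{theorem}\label{main3}
Let $p$ be a random, almost everywhere positive, probability density on $\R^k\times\R^l$. If the $L^1$ support of its law is the set of all probability densities, then \eqref{two} does not hold.
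\end{theorem}

The proof is in Section \ref{pf3}. A prior that is globally independent for all complete DAGs on $d\ge2$ real variables satisfies \eqref{two} for the first variable and the vector of the others. So the construction of Geiger and Heckerman (2002) has no analogue with full support on positive densities.

\subsection{The Dirichlet process}
Call an odds ratio $K$ \emph{injective} if both $x\mapsto K(x,\cdot)$ and $y\mapsto K(\cdot,y)$ are one-to-one. Equivalently, distinct values of either variable give distinct conditional distributions of the other. Call a prior \emph{nonparametric} if, for every $n\ge0$, the law of $\mu$ given $X_{1:n}$ and the law of $\nu$ given $Y_{1:n}$ almost surely have full support. Coupled Dirichlet processes are nonparametric in this sense.

\begin{theorem}\label{main2}
Let $P$ be a random regular distribution whose law is nonparametric and whose odds ratio is injective with positive probability. Then $P$ is two-way independent if and only if its law is a coupled Dirichlet process. In particular, its marginals are then Dirichlet processes with the same total mass.
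\end{theorem}

The proof is in Section \ref{pf2}. Local independence is not assumed, and the odds ratio may be deterministic.

\subsection{General DAGs}
Let $V$ be finite, and let $\X_v$, $v\in V$, be connected compact metric spaces with strictly positive reference probability measures $\lambda_v$. We describe a DAG by its parent function $\p$. A random positive continuous density $p$ on $\prod_v\X_v$ is \emph{globally independent for $\p$} if
$$p(x)=\prod_{v\in V}p_v(x_v|x_{\p_v})$$
almost surely, and the conditional densities $p_v$ are mutually independent. Let $\tilde p_v$ be a copy of $p_v$ independent of $p$. The edge $v\to w$ \emph{transmits variation} if, with positive probability, the function
\begin{equation}\label{edge}
x\mapsto\int p_w(x_w|x_{\p_w})\,\big[p_v-\tilde p_v\big](x_v|x_{\p_v})\,\lambda_v(dx_v)
\end{equation}
is not identically zero. This holds, for instance, if $p_w$ depends on $x_v$ with positive probability and the law of $p_v(\cdot|x_{\p_v})\lambda_v$ has full support for each $x_{\p_v}$.

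\begin{theorem}\label{dag}
Suppose that $p$ is globally independent for $\p$ and that every edge of $\p$ transmits variation. If $p$ is globally independent for another DAG $\p'$, then every edge of $\p$ is an edge of $\p'$, with the same direction.
\end{theorem}
\begin{proof}
We use induction on $|V|$. Let $v$ be a vertex with no children in $\p'$. Then the marginal density of $X_{V\setminus v}$ is independent of $p(x_v|x_{V\setminus v})$.

Suppose that the set $W$ of descendants of $v$ in $\p$ is not empty, and put $O=V\setminus(W\cup\{v\})$. Fix $x_O$, and consider the density $p_v\prod_{w\in W}p_w$ of $(X_v,X_W)$ given $x_O$. Its marginal $p_v$ is independent of its conditional $\prod_{w\in W}p_w$. Its other marginal $p(x_W|x_O)$ is a function of the density of $X_{V\setminus v}$, and so is independent of $p(x_v|x_W,x_O)$. Theorem \ref{main1} gives
$$\int\prod_{w\in W}p_w\cdot(p_v-\tilde p_v)\,d\lambda_v\equiv0\qquad\text{a.s.}$$
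By continuity this holds for all $x_O$ at once. The first vertex $w$ of $W$ in a topological order is a child of $v$. Integrating out the other variables of $W$ shows that \eqref{edge} vanishes, a contradiction.

Thus $v$ has no children in $\p$ either, and $p_v(x_v|x_{\p_v})=p(x_v|x_{\p'_v})$. If $u\in\p_v\setminus\p'_v$, then $p_v$ does not depend on $x_u$, and $u\to v$ does not transmit variation. Hence $\p_v\subset\p'_v$. Delete $v$ from both DAGs and apply the induction hypothesis to the density of $X_{V\setminus v}$.
\end{proof}

So $\p$ is determined by the law of $p$, as the smallest DAG for which global independence holds. That law is in turn determined by the distribution of data from environments which have their own independent copies of $p$.

\subsection{Special cases}
\subsubsection{Degenerate solutions}
Theorem \ref{main1} does allow $X$ and $Y$ to be dependent. Any random positive continuous density on $[0,1]^2$ with uniform marginals is two-way independent. So is its product with an independent random density $q(x')r(y')$ in two further variables, where $q\perp r$.

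\subsubsection{The hypotheses of Theorem \ref{main1}}
Dirichlet laws on finite tables show that connectedness is needed. The normal-Wishart law shows that compactness is needed. Coupled Dirichlet processes show that regularity of $P$ cannot replace the existence of a density. For positivity, take continuous densities $f_1,f_2$ on $[0,1]$ carried by disjoint intervals, and a Dirichlet table $(w_{ij})$. The density $\sum_{ij}w_{ij}f_i(x)f_j(y)$ satisfies \eqref{two} on the set where it is positive, and the variation of its first marginal reaches the second.

\section{Conclusion}
For positive continuous densities on compact connected spaces, global independence and score equivalence are compatible only in the degenerate way described by Theorem \ref{main1}. A nonparametric score for continuous variables must therefore either prefer one of two equivalent DAGs, give up global independence, or give up densities. With the first choice, the preference identifies the direction of every edge that transmits variation. With the third, Theorem \ref{main2} leads to coupled Dirichlet processes.

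We have not classified two-way independent priors on non-compact spaces without a support condition. That class contains the normal-Wishart law, and our use of the bound $R<\infty$ would have to be replaced by a different argument.

\vspace{5mm}
\small
\noindent{\bf References}
\begin{enumerate}
\item {\sc Blackwell, D., MacQueen, J.B.}, Ferguson distributions via P\'olya urn schemes. {\em Ann. Statist.} {\bf 1} (1973), 353--355.
\item {\sc Bobecka, K., Weso\l owski, J.}, Moments approach to characterizations of Dirichlet tables through neutralities. {\em Publ. Math. Debrecen} {\bf 74} (2009), 321--339.
\item {\sc Byrne, S., Dawid, A.P.}, Retrospective-prospective symmetry in the likelihood and Bayesian analysis of case-control studies. {\em Biometrika} {\bf 101} (2014), 189--204.
\item {\sc Daniu\v{s}is, P., Janzing, D., Mooij, J., Zscheischler, J., Steudel, B., Zhang, K., Sch\"olkopf, B.}, Inferring deterministic causal relations. {\em Proc. UAI} (2010).
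\item {\sc Dawid, A.P., Lauritzen, S.L.}, Hyper Markov laws in the statistical analysis of decomposable graphical models. {\em Ann. Statist.} {\bf 21} (1993), 1272--1317.
\item {\sc Dhir, A., Power, S., van der Wilk, M.}, Bivariate causal discovery using Bayesian model selection. {\em Proc. ICML} (2024), arXiv:2306.02931.
\item {\sc Diaconis, P., Ylvisaker, D.}, Conjugate priors for exponential families. {\em Ann. Statist.} {\bf 7} (1979), 269--281.
\item {\sc Ferguson, T.S.}, A Bayesian analysis of some nonparametric problems. {\em Ann. Statist.} {\bf 1} (1973), 209--230.
\item {\sc Geiger, D., Heckerman, D.}, A characterization of the Dirichlet distribution through global and local parameter independence. {\em Ann. Statist.} {\bf 25} (1997), 1344--1369.
\item {\sc Geiger, D., Heckerman, D.}, Parameter priors for directed acyclic graphical models and the characterization of several probability distributions. {\em Ann. Statist.} {\bf 30} (2002), 1412--1440.
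\item {\sc Guo, S., T\'oth, V., Sch\"olkopf, B., Husz\'ar, F.}, Causal de Finetti: on the identification of invariant causal structure in exchangeable data. {\em Proc. NeurIPS} (2023).
\item {\sc Handa, K.}, Quasi-invariant measures and their characterization by conditional probabilities. {\em Bull. Sci. Math.} {\bf 125} (2001), 583--604.
\item {\sc Heinz, D.}, Building hyper Dirichlet processes for graphical models. {\em Electron. J. Statist.} {\bf 3} (2009), 290--315.
\item {\sc Janzing, D., Sch\"olkopf, B.}, Causal inference using the algorithmic Markov condition. {\em IEEE Trans. Inform. Theory} {\bf 56} (2010), 5168--5194.
\item {\sc Lancaster, H.O.}, The structure of bivariate distributions. {\em Ann. Math. Statist.} {\bf 29} (1958), 719--736.
\item {\sc Massam, H., Weso\l owski, J.}, A new prior for discrete DAG models with a restricted set of directions. {\em Ann. Statist.} {\bf 44} (2016), 1010--1037.
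\item {\sc Rusakov, D., Geiger, D.}, On parameter priors for discrete DAG models. {\em Proc. AISTATS} (2001).
\item {\sc Sudakov, V.N.}, Linear sets with quasi-invariant measure. {\em Dokl. Akad. Nauk SSSR} {\bf 127} (1959), 524--525.
\item {\sc Tsilevich, N., Vershik, A., Yor, M.}, An infinite-dimensional analogue of the Lebesgue measure and distinguished properties of the gamma process. {\em J. Funct. Anal.} {\bf 185} (2001), 274--296.
\end{enumerate}
\normalsize

\section{Appendix}
\subsection{Proof of Theorem \ref{key}}\label{pfkey}
Parts (a) and (b) concern an arbitrary $K$-prior. In parts (c) and (d) we apply them to the posteriors.

\medskip\noindent{\bf (a) An intertwining relation.}
Let $\xi_m=\E\mu^{\otimes m}$ and $\eta_m=\E\nu^{\otimes m}$ be the laws of $X_{1:m}$ and $Y_{1:m}$. Both are strictly positive. Define the Markov operators
$$T_m=\E\,U_b^{\otimes m},\qquad T'_m=\E\,V_a^{\otimes m},\qquad S_m=T_mT'_m.$$
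Since $b$ is independent of all the $X_i$, we have $T_mG(X_{1:m})=\E[G(Y_{1:m})|X_{1:m}]$, and conditioning on further $X_i$ changes nothing. The same holds for $T'_m$. So $T_m$ and $T'_m$ are adjoint, and $S_m$ is a positive semidefinite contraction of $L^2(\xi_m)$.

With $(X_0,Y_0)$ a further observation, put
$$\Phi_mf=\E[f(X_0)|X_{1:m}]=\E[\mu(f)|X_{1:m}],\qquad B_mf=\sum_{i=1}^mf(x_i),$$
and define $\Phi'_m$ in the same way for $\Y$. We compute $\E[g(Y_0)|X_{1:m}]$ in two ways. Conditioning first on $X_{0:m}$ gives $\Phi_mT_1g$. Conditioning first on $(X_{1:m},Y_{1:m})$ gives $T_m\Phi'_mg$, because the posterior law of $\nu$ depends only on $Y_{1:m}$. By symmetry,
\begin{equation}\label{inter}
\Phi_mT_1=T_m\Phi'_m,\qquad\Phi'_mT'_1=T'_m\Phi_m,\qquad\text{and so}\qquad\Phi_mS_1=S_m\Phi_m.
\end{equation}
Directly from the definitions, $T'_mB_m=B_mT'_1$ and $S_mB_m=B_mS_1$. The operator $\Phi_1$ is self-adjoint, since $\langle f,\Phi_1f'\rangle=\E[\mu(f)\mu(f')]$.

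\medskip\noindent{\bf (b) Two estimates.}
The densities $K(x,y)/k_b(x)$ are bounded by $R$ and equicontinuous in $x$, uniformly in $b$ and $y$. Also $b\le R\nu$. Hence $T_m$ maps the unit ball of $L^2(\eta_m)$ into a compact subset of $C(\X^m)$ that depends only on $K$ and $m$. The same is then true of $S_m$ on $L^2(\xi_m)$. In particular $S_m$ is compact, and its eigenfunctions with non-zero eigenvalues are continuous.

For $F\in C(\X^m)$ define the mixed oscillation
$$[F]=\sup_{x,x'\in\X^m}\Big|\int F\,d\bigotimes_{i=1}^m(\delta_{x_i}-\delta_{x'_i})\Big|.$$
If $[F]=0$, expanding the product at a fixed $x'$ writes $F$ as a sum of continuous functions, each of which omits one variable. Let $\rho=1-1/R<1$. Since $U_b(x,\cdot)\ge b/R$, the measure $U_b(x,\cdot)-U_b(x',\cdot)$ is $\rho$ times a difference of two probability measures. The same holds for $V_a$. Therefore
\begin{equation}\label{dob}
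[S_mF]\le\rho^{2m}[F].
\end{equation}

\medskip\noindent{\bf (c) Choice of an eigenfunction.}
Fix an active $P$, with strictly positive marginals, in the support of $\Pi$. Fix a sample for which the conclusions of Lemma \ref{post} and the assumption on supports hold. Then $Z$ is the same for $\Pi$ and for all $\Pi_n$. From now on $\mu,\nu,a,b$ belong to this $P$, except under an expectation or a variance. A superscript $n$ marks the objects of (a) built from $\Pi_n$ and a new sample.

Let $S=U_bV_a$, acting on $L^2(\mu)$. It is the operator $S_1$ of the $K$-prior $\delta_P$. By \eqref{dob}, its eigenvalues on functions of mean zero are at most $\rho^2$. By \eqref{ZZ}, it leaves $\overline Z$ and $Z^\perp$ invariant. Since $P$ is active, its largest eigenvalue $s$ on $Z^\perp$ is positive. Fix $\sigma$ with
$$\rho^2s<\sigma<s.$$
The convergence $\Pi_n\to\delta_P$ implies that $\xi^n_m\to\mu^{\otimes m}$ weakly. It also implies that $S^n_mF_n\to S^{\otimes m}F$ uniformly whenever $F_n\to F$ in $C(\X^m)$.

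Let $H_n$ be the finite-dimensional span of the eigenfunctions of $S_1^n$ with eigenvalues above $\sigma$. We claim that $H_n\not\subset Z$ for large $n$. Take an eigenfunction $\phi\in Z^\perp$ of $S$ with eigenvalue $s$, and let $\phi_n$ be its projection on $H_n$ in $L^2(\xi_1^n)$. In that norm,
$$\|\phi-\phi_n\|\le\|(S_1^n-s)\phi\|/(s-\sigma)\to0.$$
Moreover $\phi_n=S_1^n\psi_n$ with $\|\psi_n\|\le\|\phi\|_\infty/\sigma$, so the $\phi_n$ are relatively compact in $C(\X)$. Every limit point equals $\phi$ almost everywhere for $\mu$, hence everywhere. Thus $\phi_n\to\phi$ uniformly. Since $Z$ is closed and $\phi\notin Z$, the claim follows.

By \eqref{inter}, the self-adjoint operators $\Phi_1^n$ and $S_1^n$ commute. So $H_n$ has an orthogonal basis of joint eigenfunctions which includes the constant $1$. Choose an element $f_n\notin Z$ of this basis. It has mean zero, and
$$S_1^nf_n=s_nf_n,\quad s_n>\sigma,\qquad\Phi_1^nf_n=f_n/(\kappa_n+1).$$
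Here $\kappa_n\in(0,\infty)$. Indeed, the eigenvalue of $\Phi^n_1$ is $\Var\mu(f_n)/\Var f_n(X_1)$ under $\Pi_n$. It is positive because $f_n\notin Z$. It is less than $1$ because $f_n$ is not constant and the random measure $\mu$ is strictly positive.

\medskip\noindent{\bf (d) The nonlinear part vanishes.}
Put
$$N^n_m=(\kappa_n+m)\Phi^n_mf_n-B_mf_n,\qquad m\ge1.$$
Then $N^n_1=0$. We show that, for large $n$, $N^n_m=0$ for all $m$. Suppose that this fails for infinitely many $n$. For each such $n$ let $m\ge2$ be the first index at which it fails. The symmetric function $N=N^n_m$ has three properties.
\begin{enumerate}
\item[(1)] $S_m^nN=s_nN$, by (a). In particular $N$ is continuous.
\item[(2)] $N$ is orthogonal in $L^2(\xi^n_m)$ to all functions that omit a variable. Indeed, $\E[N^n_m|X_{1:m-1}]=N^n_{m-1}=0$.
\item[(3)] $N$ is orthogonal to $h_1\otimes\dots\otimes h_m$ whenever all $h_i\in Z$ satisfy $\mu(h_i)=0$. Indeed, these integrals then vanish for every measure in the support. The inner product is the $\Pi_n$-expectation of
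$$(\kappa_n+m)\,\mu(f_n)\prod_i\mu(h_i)-\sum_i\mu(f_nh_i)\prod_{j\ne i}\mu(h_j),$$
which is zero because $m\ge2$.
\end{enumerate}
By (2), $[N]>0$, for otherwise $N$ would be orthogonal to itself. Then (1) and \eqref{dob} give $\sigma<s_n\le\rho^{2m}$. So $m$ is bounded, and we may pass to a subsequence along which it is constant.

Normalize $N$ to have uniform norm $1$. By (1) and (b), along a further subsequence $s_n\to s_*\ge\sigma$ and $N$ converges uniformly to a function $N_*$ of norm $1$. Then $S^{\otimes m}N_*=s_*N_*$, and $N_*$ has properties (2) and (3) in $L^2(\mu^{\otimes m})$. It is non-zero in that space, since $\mu$ is strictly positive.

Choose an orthonormal basis of $L^2(\mu)$ made of eigenfunctions of $S$, which contains $1$ and has each element in $\overline Z$ or in $Z^\perp$. Expand $N_*$ in the tensor products of this basis. By (2), no product with a constant factor occurs. By (3), every product that occurs has a factor in $Z^\perp$. Its eigenvalue is therefore at most
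$$s\rho^{2(m-1)}\le\rho^2s<\sigma\le s_*,$$
a contradiction.

Now let $n$ be large and put $g=(T'_1)^nf_n$, where the superscript again refers to $\Pi_n$. This function is continuous and has mean zero. By \eqref{inter},
$$(\kappa_n+m)(\Phi'_m)^ng=(T'_m)^nB_mf_n=B_mg\qquad\text{for all }m\ge1.$$
By Lemma \ref{lin}(ii), $g$ belongs to the space $A'_{\kappa_n}$ of $\Pi_n$. Finally, the $\Pi_n$-mean of $U_bg$ is $s_nf_n$, which is not constant. So $U_{b'}g$ is non-constant for some $b'$ in the support. \qed

\subsection{Proof of Theorem \ref{main1}}\label{pf1}
Suppose that $\mu,\nu,c$ are mutually independent. Then \eqref{two} holds, because $P_{Y|X}=c\nu$ and $P_{X|Y}=c\mu$. The identity $\int c(x,y)\mu(dx)=1$ holds almost surely, hence on the support of $(c,\mu)$, which is a product set. This and symmetry give \eqref{inert}.

Conversely, let $p$ be two-way independent, and let $\Pi$ be its conditional law given $K$. The likelihood is positive, so every $\Pi_n$ is equivalent to $\Pi$ and Theorem \ref{key} applies. We show in (a) and (b) that $\kappa$, $g$ and $b'$ as in that theorem cannot exist. In these two parts, $A_\kappa$ refers to $\Pi_n$.

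\medskip\noindent{\bf (a) The space $A_\kappa$ is finite-dimensional.}
This is the classical argument against quasi-invariant measures in infinite dimension (Sudakov, 1959). The logarithm of the density of $\mu$ is a random element of the separable Banach space $C(\X)/\R$. It lies almost surely in some $\sigma$-compact set $D$. The map $\tau_f$ translates it by $f$. If $f\in A_\kappa$, then $\tau_f\mu$ and $\mu$ have equivalent laws, so the translate also lies in $D$ almost surely. Hence $A_\kappa/\R\subset D-D$. The Banach space $A_\kappa/\R$ is thus $\sigma$-compact, and by Baire's theorem it has finite dimension.

\medskip\noindent{\bf (b) Zeros of Laplace transforms.}
Put $L_x(t)=U_{b'}e^{tg}(x)$ for $t\in\mathbb C$. Each $L_x$ is entire of exponential type, with $L_x(0)=1$. By Lemma \ref{transfer}, the function $x\mapsto L'_x(t)/L_x(t)$ belongs to $A_\kappa$ for every real $t$. Choose points $x_1,\dots,x_d$ and a basis $e_1,\dots,e_d$ of $A_\kappa$ with $e_i(x_j)=\delta_{ij}$. Then
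$$\frac{L'_x(t)}{L_x(t)}=\sum_{j=1}^de_j(x)\frac{L'_{x_j}(t)}{L_{x_j}(t)}$$
for real $t$, and hence as an identity of meromorphic functions. Taking residues at any $z\in\mathbb C$ gives
$$\operatorname{ord}_zL_x=\sum_{j=1}^de_j(x)\operatorname{ord}_zL_{x_j}.$$
The left-hand side is an integer and the right-hand side is continuous in $x$. Since $\X$ is connected, all $L_x$ have the same zeros with the same multiplicities. By Hadamard's factorization theorem, $L_x(t)/L_{x'}(t)=e^{ut}$ for some $u$. On the real line this ratio lies in $[R^{-2},R^2]$, so $u=0$. Thus $U_{b'}g(x)=L'_x(0)$ does not depend on $x$, contrary to the choice of $g$ and $b'$.

\medskip\noindent{\bf (c) Conclusion.}
It follows that almost no $P$ is active, that is, $U_bC(\Y)\subset\overline Z$. Let $\mu'$ be an independent copy of $\mu$. It agrees with $\mu$ on $Z$. It has a bounded density with respect to $\mu$, so it also agrees with $\mu$ on $\overline Z$. Hence $\mu'U_b=\nu$ almost surely, and averaging over $\mu'$ gives $\nu=(\E\mu)U_b$. The measure $\E\mu$ does not depend on $K$. So $\nu$ is a function of $(K,b)$, and so is $c(x,\cdot)=dU_b(x,\cdot)/d\nu$. Therefore $\mu\perp(\nu,c)$.

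The adjoint $V_a$ of $U_b$ vanishes on $Z^\perp$. By \eqref{ZZ}, it maps $\overline Z$ into the closure of $Z'$ in $L^2(\nu)$. Hence it maps all of $C(\X)$ into that closure. The preceding argument, with the variables exchanged, gives $\nu\perp(\mu,c)$. The three objects are therefore mutually independent. \qed

\subsection{Proof of Theorem \ref{main2}}\label{pf2}
We first show that a single non-constant element of $A'_\kappa$ is enough.

\begin{lemma}\label{sat}
Let $K$ be injective.

\emph{(i)} The constants and the functions $\log k_b$, with $b$ carried by a finite set, span a dense subspace of $C(\X)$.

\emph{(ii)} Consider a $K$-prior under which the laws of $\mu$ and $\nu$ have full support. If $\kappa>0$ and $A_\kappa$ or $A'_\kappa$ contains a non-constant function, then $\mu$ and $\nu$ are Dirichlet processes of total mass $\kappa$.
\end{lemma}
\begin{proof}
(i) Since $K(\cdot,y_0)=1$, the span contains $\log(1+\sum_it_iK(\cdot,y_i))$ for all finite families of $y_i\in\Y$ and $t_i\ge0$. The derivatives at $t=0$ are non-zero multiples of the monomials in the $K(\cdot,y_i)$, so these monomials lie in the closed span. They separate points, and the Stone--Weierstrass theorem applies.

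(ii) By symmetry, assume that $A'_\kappa$ contains a non-constant function $g_0$. The law of $b$ has full support, because $\nu\perp a$ and $\nu\mapsto b$ is a homeomorphism for fixed $a$. Lemma \ref{transfer} gives
$$\log k_{\tau_{tg}b}-\log k_b\in A_\kappa\qquad\text{for all }b\in M(\Y),\ g\in A'_\kappa,\ t\in\R.$$
Suppose that $b$ has finitely many atoms and no other mass, and that $g$ takes distinct values at these atoms. Letting $t\to\pm\infty$ shows that
\begin{equation}\label{atoms}
\log K(\cdot,y)-\log k_b\in A_\kappa
\end{equation}
when $y$ is the atom at which $g$ is largest, or smallest. With two atoms, we get $\log K(\cdot,y)-\log K(\cdot,y')\in A_\kappa$ whenever $g_0(y)\ne g_0(y')$. Any two points are linked in this way, directly or through a third point. Since $K(\cdot,y_0)=1$, all $\log K(\cdot,y)$ belong to $A_\kappa$.

In particular $A_\kappa$ contains a non-constant function. By symmetry, all $\log K(x,\cdot)$ belong to $A'_\kappa$. These separate points, so for any finite subset of $\Y$ some $g\in A'_\kappa$ is one-to-one on it. Now \eqref{atoms} gives $\log k_b\in A_\kappa$ for every $b$ carried by a finite set. By (i), $A_\kappa=C(\X)$, and by symmetry $A'_\kappa=C(\Y)$.
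\end{proof}

One direction of Theorem \ref{main2} is Theorem \ref{exist}(i). For the other, let $P$ be two-way independent. Choose an injective $K$ for which the conditional law $\Pi$ is a $K$-prior with the original laws of $\mu$ and $\nu$. It suffices to prove that these two laws are Dirichlet processes of equal mass. Theorem \ref{exist}(ii) then identifies the conditional law for almost every odds ratio, injective or not.

\medskip\noindent{\bf (a) Some posterior is a coupled Dirichlet process.}
The space $Z$ consists of the constants, so almost every $P$ is active. By Theorem \ref{key} and Lemma \ref{sat}, almost surely $\mu$ is a Dirichlet process under $\Pi_n$ for all large $n$.

Let $\kappa_n$ be the total mass of the parameter if $\mu$ is a Dirichlet process under $\Pi_n$, and let $\kappa_n=0$ otherwise. It is a function of $X_{1:n}$. By Lemma \ref{sat}, it almost surely equals the analogous quantity for $\nu$, which is a function of $Y_{1:n}$. The law of $(X_{1:n},Y_{1:n})$ is equivalent to a product measure, so $\kappa_n$ is almost surely constant. Hence $\kappa_n>0$ for some fixed $n$. For this $n$, and almost all data $(x,y)\in\X^n\times\Y^n$, the posterior laws of $\mu$ and $\nu$ are $\DP_{\alpha_x}$ and $\DP_{\beta_y}$, both of mass $\kappa_n$.

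\medskip\noindent{\bf (b) Dependence of the parameter on the data.}
We show that the signed measure $\gamma_x=\alpha_x-\sum_i\delta_{x_i}$ does not depend on $x$. Let $\pi_y$ be the conditional law of $b$ given $y$ under the measure $\Pi(db)\,b^{\otimes n}(dy)$. By \eqref{joint}, the posterior law of $b$ is proportional to $\prod_ik_b(x_i)^{-1}\pi_y(db)$. Comparing with Theorem \ref{exist}(ii), we find
$$\pi_y(db)\propto e^{-\gamma_x(\log k_b)}\,\DP_{\beta_y}(db).$$
By the equivalence with a product measure, there is one $y$ for which this holds for almost all $x$. The law $\DP_{\beta_y}$ has full support, and $b\mapsto\gamma_x(\log k_b)$ is continuous and vanishes at $\delta_{y_0}$. So $\gamma_x(\log k_b)$ does not depend on $x$, for any $b$. Neither does the total mass $\kappa=\kappa_n-n$. By Lemma \ref{sat}(i), $\gamma_x=\gamma$ almost surely for a fixed $\gamma$.

\medskip\noindent{\bf (c) Return to the prior.}
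Lemma \ref{lin}, applied to the posterior, gives for all $h\in C(\X)$
$$\E[F(\mu)|X_{1:n}]=\E\big[F(\tau_h\mu)\,e^{\gamma(h)+\sum_ih(X_i)}\,\mu(e^h)^{-\kappa-n}\,\big|\,X_{1:n}\big].$$
Take expectations and use $\E[e^{\sum_ih(X_i)}|\mu]=\mu(e^h)^n$. We get $\E F=e^{\gamma(h)}I_F(h)$, so $A_\kappa=C(\X)$ for the prior. Equation \eqref{polya} with $m=1$ gives $(\kappa+1)\Var\mu(f)=\Var f(X_1)$. For non-constant $f$ we have $0<\Var\mu(f)<\Var f(X_1)$, so $\kappa>0$. By Lemma \ref{sat}(ii), $\mu$ and $\nu$ are Dirichlet processes of mass $\kappa$. Their parameters are strictly positive because $\mu$ and $\nu$ are. \qed

\subsection{Proof of Theorem \ref{main3}}\label{pf3}
A Euclidean space with its standard Gaussian measure is isomorphic, modulo null sets, to $[0,1]$ with Lebesgue measure $\lambda$. Such isomorphisms preserve positivity, $L^1$ distances between distributions and \eqref{two}. So we may work on $[0,1]^2$. Assume \eqref{two}, and put $K(x,y)=1+xy$, $x_0=y_0=0$ and $p_0=4K/5$. We construct a $K$-prior under which $\mu$ and $\nu$ have the laws of the marginals of $p$.

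\medskip\noindent{\bf (a) Conditioning on the odds ratio.}
Regard
$$\Theta(x,x',y,y')=\frac{p(x,y)\,p(x',y')}{p(x,y')\,p(x',y)}$$
as a random element of the Polish space of measurable functions on $[0,1]^4$, with convergence in measure. It is a function of $p_{Y|X}$ and also of $p_{X|Y}$. Conditioning on it therefore preserves \eqref{two} and the laws of $p_X$ and $p_Y$.

The density $p_0$ is in the support. So for each $j$ there is such a conditional law $\Pi^j$ which charges the $L^1$ ball of radius $1/j$ about $p_0$. Choose $p_j$ in this ball with the corresponding value of $\Theta$. Under $\Pi^j$ we have $p=A(x)B(y)p_j$ for some positive functions $A$ and $B$.

\medskip\noindent{\bf (b) Approximation by elements of $\Omega_K$.}
Let $j\ge64$ and $\epsilon=j^{-1/3}$. Choose $A_*$ with $\lambda(A>A_*)\le\epsilon\le\lambda(A\ge A_*)$, and $B_*$ likewise. Integrating $p$ over $\{A\ge A_*\}\times\{B\ge B_*\}$ gives
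$$1\ge A_*B_*\big(\tfrac45\epsilon^2-1/j\big),\qquad\text{so that}\qquad A_*B_*\le2j^{2/3}.$$
Consequently
$$\big\|p-AB\,1_{\{A\le A_*,\,B\le B_*\}}\,p_0\big\|_1\le\int_{A>A_*}p_X+\int_{B>B_*}p_Y+2j^{-1/3}.$$
The two integrals are over sets of measure at most $\epsilon$, and the laws of $p_X$ and $p_Y$ do not depend on $j$. So the right-hand side tends to $0$ in $\Pi^j$-probability. The same is then true of the distance from $p$ to the set of positive densities in $\Omega_K$. Using a countable dense subset of that set, choose measurably a member $\tilde p$ with $\|p-\tilde p\|_1\to0$ in probability.

The conditional densities are also close. For every $\eta>0$,
$$\iint|p(y|x)-\tilde p(y|x)|\,dy\,dx\le2\lambda(p_X<\eta)+2\|p-\tilde p\|_1/\eta.$$
Since $p_X$ is positive and has a fixed law, the left-hand side tends to $0$ in probability. The same holds in the other direction.

\medskip\noindent{\bf (c) Passage to the limit.}
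The space $\Omega_K$ is compact, so the laws of $\tilde p$ have a weak limit point $\Pi^\infty$. Under $\Pi^j$, the measures $p_X(x)\,dx$ and $p(y|x)\,dx\,dy$ are independent. By (b), under $\Pi^\infty$ the measure $\mu$ has the law of $p_X(x)\,dx$ and is independent of $dx\,U_b(x,dy)$. The latter is a continuous one-to-one function of $b$, so $\mu\perp b$. In the same way, $\nu$ has the law of $p_Y(y)\,dy$ and $\nu\perp a$. Hence $\Pi^\infty$ is a $K$-prior, and $K$ is injective.

The laws of $\mu$ and $\nu$ have full support in $M([0,1])$, because densities are weakly dense. Their posteriors are almost surely equivalent to them, because $p_X$ and $p_Y$ are positive. So $\Pi^\infty$ is nonparametric, and by Theorem \ref{main2} the measure $\mu$ is a Dirichlet process. This is impossible, since a Dirichlet process is discrete and $\mu$ has a density. \qed

\end{document}
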